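\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short derivation of the spectral law of the anti-symmetric Gaussian $\beta$-ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumitriu and Forrester found the law of the eigenvalues, and of the first
components of the eigenvectors, of a random anti-symmetric tridiagonal matrix
depending on a parameter $\beta>0$. We give a short self-contained proof,
which treats even and odd sizes together and produces the normalization. The
coefficients of two consecutive characteristic polynomials serve as
coordinates. In these coordinates a step of the three term recurrence is a
translation followed by a dilation, and the only determinant evaluation needed
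is Vandermonde's. The bidiagonal model of the Laguerre $\beta$-ensemble and
the Laguerre form of the Selberg integral come out as consequences.
\end{abstract}
\maketitle

\section{Introduction}

Anti-symmetric Gaussian matrices model superconducting systems in which both
time reversal and spin rotation symmetry are broken \cite{AZ}. Like their
symmetric counterparts, they can be brought to tridiagonal form without losing
the independence of their entries. In the real symmetric case this goes back
to Trotter \cite{Tr}. Dumitriu and Edelman \cite{DE} then showed that the
tridiagonal form admits a continuous parameter $\beta$, with an explicit
eigenvalue probability density function (PDF) for every $\beta>0$.

The anti-symmetric theory is due to Dumitriu and Forrester \cite{DF}. Let
$\Gamma[s,1]$ be the distribution with PDF $u^{s-1}e^{-u}/\Gamma(s)$ on $u>0$.
Their matrices are
\begin{equation}\label{A}
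A=\begin{bmatrix}
0&b_{n-1}&&&\\
-b_{n-1}&0&b_{n-2}&&\\
&\ddots&\ddots&\ddots&\\
&&-b_2&0&b_1\\
&&&-b_1&0
\end{bmatrix},
\end{equation}
where the $b_k>0$ are independent and $b_k^2\sim\Gamma[k\beta/4,1]$.
Throughout, $n\ge2$ and
\[
n=2m+\epsilon,\qquad \epsilon\in\{0,1\},\qquad M=m+\epsilon .
\]
As we shall see, the eigenvalues of $A$ are simple. They are
$\pm i\lambda_1,\dots,\pm i\lambda_m$ with $\lambda_1>\dots>\lambda_m>0$,
together with $0$ if $n$ is odd. Our purpose is to give a simpler proof of the
two main theorems of \cite{DF}.

\begin{thm}\label{one}
For every $\beta>0$, the PDF of $(\lambda_1,\dots,\lambda_m)$ on the region
$\lambda_1>\dots>\lambda_m>0$ is
\begin{equation}\label{pdf}
\frac1{C_{\beta,n}}\prod_{j=1}^m\lambda_j^{(2\epsilon+1)\beta/2-1}e^{-\lambda_j^2}
\prod_{1\le j<l\le m}(\lambda_j^2-\lambda_l^2)^\beta,
\qquad
C_{\beta,n}=\frac{\prod_{k=1}^n\Gamma(k\beta/4)}
{2^m\,\Gamma(\beta/2)^m\,\Gamma(\beta/4)^\epsilon}.
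\end{equation}
\end{thm}

The second theorem concerns the eigenvectors. Recall that the Dirichlet
distribution $D[s_1,\dots,s_M]$ is the law of a vector of independent
$\Gamma[s_j,1]$ variables divided by their sum.

\begin{thm}\label{two}
Let $q_j$ be the modulus of the first component of a unit eigenvector for
$i\lambda_j$. For $n$ odd, let $z$ be the same quantity for the eigenvalue $0$.
\begin{itemize}
\item For $n$ even, $(2q_1^2,\dots,2q_m^2)$ has law $D[\beta/2,\dots,\beta/2]$.
\item For $n$ odd, $(2q_1^2,\dots,2q_m^2,z^2)$ has law
$D[\beta/2,\dots,\beta/2,\beta/4]$.
\end{itemize}
In both cases the vector is independent of the eigenvalues.
\end{thm}

The statement in \cite{DF} omits the squares and the factors $2$. The version
above, in which the entries sum to $1$, is the one proved there.

Three proofs appear in \cite{DF}. The first rests on the Dixon--Anderson
integral and on the laws of the zeros of two random rational functions, taken
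from \cite{FR1}. The second infers a Jacobian from the known spectral law of
the full matrices at $\beta=2$. The third reduces the problem to the Laguerre
model of \cite{DE}, with an additional Cholesky factorization when $n$ is odd.
Alpan and Kozhan \cite{AK} likewise appeal to the Laguerre model for the
closely related chiral ensembles. The most economical self-contained route we
know of computes the Jacobian through the moments of the spectral measure, and
needs a confluent Vandermonde determinant. It is followed in \cite{FR2} and in
the appendix of \cite{DF}. In combination with orthogonal polynomials and
Hankel determinants, it also underlies the later treatments of the classical
$\beta$-ensembles in \cite{DN,GBV}.

We replace the moments by the coefficients of the last two characteristic
polynomials. The three term recurrence acts on these by translations and
dilations, so its Jacobian can be read off, and the passage to the spectral
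data costs only an ordinary Vandermonde determinant. None of the tools listed
in the previous paragraph is needed, and one computation covers both parities
of $n$.

The ingredients have precedents, although everything we use is proved below.
Lemma \ref{bij} belongs to Stieltjes' theory of continued fractions (see
\cite{HT}). The resultant argument in Lemma \ref{prod} is that of
\cite[Lemma 2.7]{DE} and \cite[Section 5]{DF}. Turning Dirichlet weights into
independent gamma variables is a device of \cite{FR1,DF}, and integration over
polynomial coefficients goes back at least to Anderson's proof of the Selberg
integral \cite{An}. Closest to our argument are two papers on perturbed
ensembles. Kozhan \cite{Ko} computes, one step of a different recurrence at a
time, the Jacobian from matrix entries to the coefficients of a Jost
polynomial. Alpan and Kozhan \cite[Section 5]{AK} obtain the equivalent of
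\eqref{J2} below, but they take the spectral law as an input. What we have not
found elsewhere is the combination of \eqref{J2} with the immediate formula
\eqref{J1} to derive that law.

In Section \ref{cf} we set up the correspondence between entries and spectral
data. In Section \ref{jac} we compute its Jacobian and deduce both theorems.
Section \ref{lag}, which the proof does not depend on, records two further
consequences.

\section{The method, part (i): a continued fraction and its poles}\label{cf}

Let $a=(a_1,\dots,a_n)\in(0,\infty)^n$, and let $A$ be the matrix \eqref{A}
with $b_k=\sqrt{a_k}$. The last variable $a_n$ does not occur in $A$. It
serves to free the eigenvector components from their normalization. Define
polynomials in $x$ by $P_0=1$, $Q_0=0$ and
\begin{equation}\label{rec}
P_k=xP_{k-1}-Q_{k-1},\qquad Q_k=a_kP_{k-1}\qquad(k=1,\dots,n).
\end{equation}
Then $P_k$ is monic and involves only the powers $x^k,x^{k-2},\dots$, while
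$Q_k$ involves only $x^{k-1},x^{k-3},\dots$. The ratios $F_k=Q_k/P_k$ satisfy
$F_k=a_k/(x-F_{k-1})$.

Let $\mathcal F_k$ be the set of odd functions of the form
$\sum_{j=1}^k c_j/(x-\xi_j)$, with the $\xi_j$ real and distinct and all
$c_j>0$. In particular $\mathcal F_0=\{0\}$.

\begin{lemma}\label{bij}
The map $a\mapsto F_n$ is a bijection from $(0,\infty)^n$ onto $\mathcal F_n$.
\end{lemma}

\begin{proof}
It suffices to show that $(F,c)\mapsto G=c/(x-F)$ is a bijection from
$\mathcal F_{k-1}\times(0,\infty)$ onto $\mathcal F_k$.

The poles of $F\in\mathcal F_{k-1}$ cut the real line into $k$ intervals. On
each, $x-F$ runs from $-\infty$ to $+\infty$ with positive derivative. This
accounts for all $k$ zeros of its numerator. So $G$ has exactly $k$ poles,
which are real and simple with positive residues. As $G$ is odd and vanishes
at infinity, $G\in\mathcal F_k$.

Conversely, let $G=\sum_j c_j/(x-\xi_j)\in\mathcal F_k$. The behaviour at
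infinity forces $c=\sum_jc_j$, and then $F=x-c/G$. This $F$ is odd, and it
vanishes at infinity because $G=c/x+O(x^{-3})$. Between consecutive poles, $G$
runs from $+\infty$ to $-\infty$ with negative derivative. This accounts for
all $k-1$ zeros of its numerator. These are the poles of $F$, and they are
simple with residues $-c/G'>0$. Hence $F\in\mathcal F_{k-1}$.
\end{proof}

Pairing opposite poles, we can write each member of $\mathcal F_n$ uniquely as
\begin{equation}\label{pf}
F_n(x)=\sum_{j=1}^M\frac{\rho_j\,x}{x^2-t_j},\qquad
t_1>\dots>t_m>0,\quad \rho_1,\dots,\rho_M>0,
\end{equation}
where $t_{m+1}:=0$ for $n$ odd. Thus
$a\mapsto(t,\rho)=(t_1,\dots,t_m,\rho_1,\dots,\rho_M)$ is a bijection onto the
open set $\Omega\subset\mathbb R^n$ defined by these inequalities. The $n$
poles of $F_n$ must be the $n$ zeros of $P_n$. Therefore
$P_n(x)=x^\epsilon p(x^2)$ and $Q_n(x)=x^{1-\epsilon}r(x^2)$, where
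\begin{equation}\label{pr}
p(y)=\prod_{j=1}^m(y-t_j),\qquad
r(y)=\sum_{j=1}^M\rho_j\prod_{l\le M,\;l\ne j}(y-t_l).
\end{equation}

The variables $(t,\rho)$ are the spectral data of $A$. Indeed, \eqref{rec}
gives $P_k=xP_{k-1}-b_{k-1}^2P_{k-2}$ for $k\ge2$, so $P_k$ is the
characteristic polynomial of the bottom right $k\times k$ block of the
Hermitian matrix $iA$. In particular the spectrum is as described in the
introduction. By Cramer's rule $F_n=a_n\big((xI-iA)^{-1}\big)_{11}$. Expanding
this in an orthonormal eigenbasis and comparing with \eqref{pf}, we find
\begin{equation}\label{spec}
t_j=\lambda_j^2,\quad \rho_j=2a_nq_j^2\quad(j\le m),\qquad
\rho_{m+1}=a_nz^2\quad(n\text{ odd}).
\end{equation}
From $\lim_{x\to\infty}xF_n(x)$ and from $\frac12\operatorname{Tr}\,(iA)^2$
respectively, we also get
\begin{equation}\label{sums}
\sum_{j=1}^M\rho_j=a_n,\qquad \sum_{j=1}^mt_j=a_1+\dots+a_{n-1}.
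\end{equation}

We need to express two products in the same variables. Put
\[
X=\prod_{k=1}^na_k^{\lfloor k/2\rfloor},\qquad
Y=\prod_{k\le n,\ k\text{ odd}}a_k,\qquad
\Delta=\prod_{1\le j<l\le m}(t_j-t_l),
\]
and note that $XY=\prod_ka_k^{\lceil k/2\rceil}$ and $X^2Y=\prod_ka_k^k$.

\begin{lemma}\label{prod}
We have
\[
Y=\rho_M^{\,\epsilon}\prod_{j=1}^mt_j,\qquad
X=\Delta^2\prod_{j=1}^m\rho_jt_j^\epsilon .
\]
\end{lemma}

\begin{proof}
By \eqref{rec}, $P_k(0)=-a_{k-1}P_{k-2}(0)$. Hence $Y=|P_n(0)|=|p(0)|$ for $n$
even and $Y=|Q_n(0)|=|r(0)|$ for $n$ odd. With \eqref{pr} this is the first
formula.

Let $R_k=\prod_\xi|Q_k(\xi)|$, where $\xi$ runs over the zeros of $P_k$, so
that $R_0=1$. With $\eta$ running over the zeros of $P_{k-1}$, \eqref{rec}
gives
\[
R_k=a_k^k\prod_{\xi,\eta}|\xi-\eta|=a_k^k\prod_\eta|P_k(\eta)|=a_k^kR_{k-1}.
\]
Consequently
\[
X^2Y=R_n=|r(0)|^\epsilon\prod_{j=1}^mt_j^{1-\epsilon}\,r(t_j)^2
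=Y\prod_{j=1}^mr(t_j)^2 .
\]
So $X=\prod_{j\le m}|r(t_j)|$. The second formula follows, because
$r(t_j)=\rho_jt_j^\epsilon\prod_{l\le m,\;l\ne j}(t_j-t_l)$ for $j\le m$.
\end{proof}

\section{The method, part (ii): Jacobians through polynomial coefficients}\label{jac}

We regard $(P_k,Q_k)$ as a point of $\mathbb R^k$. Its coordinates are the
$\lfloor k/2\rfloor$ coefficients of $x^{k-2},x^{k-4},\dots$ in $P_k$ and the
$\lceil k/2\rceil$ coefficients of $x^{k-1},x^{k-3},\dots$ in $Q_k$. Write
$dP_k\,dQ_k$ for Lebesgue measure in these coordinates. All determinants are
taken in absolute value.

\begin{prop}\label{vol}
The map $a\mapsto(t,\rho)$ is a diffeomorphism from $(0,\infty)^n$ onto
$\Omega$, under which
\[
\prod_{k=1}^n\frac{da_k}{a_k}
=\prod_{j=1}^m\frac{dt_j}{t_j}\ \prod_{j=1}^M\frac{d\rho_j}{\rho_j}.
\]
\end{prop}

\begin{proof}
We show that both sides equal $dP_n\,dQ_n/(XY)$.

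For the left side, carry out the step $(P_{k-1},Q_{k-1},a_k)\mapsto(P_k,Q_k)$
in two moves. First replace $Q_{k-1}$ by $P_k=xP_{k-1}-Q_{k-1}$, keeping
$P_{k-1}$ and $a_k$. This changes the signs of the coefficients of $Q_{k-1}$
and translates them, so it has Jacobian $1$. Then replace $(a_k,P_{k-1})$ by
$Q_k=a_kP_{k-1}$, keeping $P_k$. In coordinates this is
\[
(a_k,u_1,\dots,u_d)\mapsto(a_k,a_ku_1,\dots,a_ku_d),\qquad
d=\lfloor(k-1)/2\rfloor=\lceil k/2\rceil-1,
\]
which has Jacobian $a_k^d$. Multiplying over $k$, we obtain
\begin{equation}\label{J1}
dP_n\,dQ_n=\prod_{k=1}^na_k^{\lceil k/2\rceil-1}\,da_k
=XY\prod_{k=1}^n\frac{da_k}{a_k}.
\end{equation}

For the right side, consider the $N$ polynomials
$\prod_{l\le N,\;l\ne j}(y-t_l)$, $j=1,\dots,N$. Evaluating them at
$t_1,\dots,t_N$ multiplies their coefficient matrix by a Vandermonde matrix.
The result is diagonal, with determinant $\prod_{j<l\le N}(t_j-t_l)^2$. So the
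coefficient matrix has determinant $\prod_{j<l\le N}(t_j-t_l)$. By \eqref{pr},
these polynomials are the $-\partial p/\partial t_j$ when $N=m$, and the
$\partial r/\partial\rho_j$ when $N=M$. The two determinants are $\Delta$ and
$\Delta\prod_{j\le m}t_j^\epsilon$. Since $p$ does not depend on $\rho$, the
Jacobian matrix is block triangular, and
\begin{equation}\label{J2}
dP_n\,dQ_n=\Delta^2\prod_{j=1}^mt_j^\epsilon\,dt_j\prod_{j=1}^Md\rho_j
=XY\prod_{j=1}^m\frac{dt_j}{t_j}\ \prod_{j=1}^M\frac{d\rho_j}{\rho_j},
\end{equation}
the last equality by Lemma \ref{prod}.

Finally, by Lemma \ref{bij} and \eqref{pf}, the polynomial maps
$a\mapsto(P_n,Q_n)$ on $(0,\infty)^n$ and $(t,\rho)\mapsto(P_n,Q_n)$ on
$\Omega$ are injective and have the same image. Their Jacobians do not vanish,
so both are diffeomorphisms onto that image.
\end{proof}

\medskip
\noindent\underline{\textbf{Proof of Theorems \ref{one} and \ref{two}.}}
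Take $a_k=b_k^2$ for $k<n$, and let $a_n\sim\Gamma[n\beta/4,1]$ be independent
of $A$. With $Z=\prod_{k=1}^n\Gamma(k\beta/4)$, the law of $a$ is
\begin{equation}\label{law}
\frac1Z\,X^{\beta/2}\,Y^{\beta/4}\,e^{-(a_1+\dots+a_n)}
\prod_{k=1}^n\frac{da_k}{a_k}.
\end{equation}
By Lemma \ref{prod}, \eqref{sums} and Proposition \ref{vol}, the law of
$(t,\rho)$ on $\Omega$ is therefore
\[
\frac1Z\,\bigg(\Delta^\beta\prod_{j=1}^mt_j^{(2\epsilon+1)\beta/4}e^{-t_j}
\frac{dt_j}{t_j}\bigg)
\bigg(\prod_{j=1}^M\rho_j^{s_j}e^{-\rho_j}\frac{d\rho_j}{\rho_j}\bigg),
\]
where $s_j=\beta/2$ for $j\le m$ and $s_{m+1}=\beta/4$. Thus the $\rho_j$ are
$\Gamma[s_j,1]$ variables, independent of one another and of $t$. By
\eqref{spec} and \eqref{sums}, the vector in Theorem \ref{two} is
$\rho/\sum_j\rho_j$, which proves that theorem. Integrating out $\rho$ gives
the factor $\Gamma(\beta/2)^m\Gamma(\beta/4)^\epsilon$. The substitution
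$t_j=\lambda_j^2$, $dt_j/t_j=2\,d\lambda_j/\lambda_j$ then gives \eqref{pdf},
including its constant. \qed

\section{Laguerre ensembles and the Selberg integral}\label{lag}

The exponents of $X$ and $Y$ in \eqref{law} can be chosen separately. Let
$n=2m$ and $\alpha>0$, and take independent variables
\[
a_{2j}\sim\Gamma[j\beta/2,1],\qquad
a_{2j-1}\sim\Gamma[\alpha+(j-1)\beta/2,1]\qquad(j=1,\dots,m).
\]
In \eqref{law} this replaces $Y^{\beta/4}$ by $Y^\alpha$ and changes $Z$
accordingly. The same substitution shows that $t$ has PDF proportional to
$\Delta^\beta\prod_jt_j^{\alpha-1}e^{-t_j}$. The odd rows and even columns of
$A$ form, up to signs, the bidiagonal matrix with diagonal
$b_{n-1},b_{n-3},\dots,b_1$ and subdiagonal $b_{n-2},\dots,b_2$, and the $t_j$
are its squared singular values. Up to scaling, we have recovered the Laguerre
model of \cite{DE}. Since the total mass is $1$, we also obtain the Laguerre
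form of the Selberg integral,
\[
\int_{t_1>\dots>t_m>0}\Delta^\beta\prod_{j=1}^mt_j^{\alpha-1}e^{-t_j}\,dt_j
=\prod_{j=1}^m\frac{\Gamma(j\beta/2)\,\Gamma(\alpha+(j-1)\beta/2)}{\Gamma(\beta/2)}.
\]

\end{document}
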